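\documentclass[10pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cu}{\mathscr{C}}
\newcommand{\Oo}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{On the number of tangents in equisingular families of curves: a direct proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

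\maketitle

\begin{abstract}
Giles Flores, Silva and Snoussi proved that the number of tangents is constant in a family of generically reduced curves with constant Milnor number, multiplicity and $s$-invariant. We give a short proof of this theorem. We write the $s$-invariant as a weighted sum of orders of vanishing of holomorphic maps, and we read tangency from the same orders. The proof needs neither a generic projection common to all the fibers nor topological triviality.
\end{abstract}

\section{Introduction}

Zariski asked in 1971 whether the embedded topological type of a hypersurface germ determines the topology of its projectivized tangent cone \cite[Problem B]{zariski}, and Fern\'andez de Bobadilla showed that it does not \cite{bobadilla}. The tangent cone of a curve consists of finitely many lines, so for families of curves the problem takes the following form.

\begin{flushleft}
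\textbf{Question:} \textit{Which numerical conditions on a family of curves in $\C^n$ force all its members to have the same number of tangents?}
\end{flushleft}

Giles Flores, Silva and Snoussi showed that constancy of the Milnor number $\mu$ and of the multiplicity $m$ is not enough \cite[Ex.~4.13]{GSS}. They introduced a third invariant $s$, defined through a generic plane projection, and their main theorem says that constancy of $\mu$, $m$ and $s$ is enough \cite[Th.~4.5]{GSS}. These hypotheses do not imply bi-Lipschitz equisingularity \cite[Ex.~4.14]{GSS}, so the theorem is not covered by Sampaio's result on tangent cones \cite{sampaio}. We reprove it here under the same hypotheses (Theorem \ref{main}).

The proof in \cite{GSS} is the only one we know of. It first deduces that the family is topologically trivial, using a connectedness lemma \cite[Lemma 4.6]{SS} and a theorem of Greuel \cite[Th.~9.3]{greuel}. Its main step is the construction of a projection which is generic for all the fibers at once, by blowing up the diagonal in the fibered square of the family \cite[Th.~3.5]{GSS}. The semicontinuity of $s$ then comes from the conservation of intersection numbers on the projected surface \cite[Prop.~4.3]{GSS}.

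We use none of these results, and we never project the family. In Section \ref{secparam}, two short counts show that when $\mu$ and $m$ are constant the branches of the fibers can be parametrized as $u\mapsto u^{m_i}(1,g_i(u,t))$, with $g_i$ holomorphic. In Section \ref{sectangents} we see that $s$ is a constant plus a positive combination of the orders in $u$ of the maps
\[
g_i(u^{m_j},t)-g_j(\zeta u^{m_i},t),\qquad i<j,\quad \zeta^{m_j}=1 .
\]
No projection appears in this expression. None of these orders can increase when $t$ leaves $0$, so if $s$ is constant then all of them are. Two branches are tangent exactly when the corresponding orders are positive, and the theorem follows. Apart from textbook local analytic geometry, we quote only the two facts about a single curve which show that $s$ is well defined.

The ingredients taken separately are known, and our contribution is the way they are combined. Lemma \ref{lemdelta} is due to Teissier \cite{teissier} for reduced curves and to Br\"ucker and Greuel \cite{BrG} in general. Proposition \ref{propparam} is a form of strong simultaneous resolution; see \cite{BGG,BuG} for reduced curves, and \cite[Sec.~9]{greuel} and \cite{SS} for generically reduced ones. We prove both, along classical lines, so that no part of the argument rests on an equisingularity theorem. Lemma \ref{lems} combines the Halphen--Zeuthen formula with the fact that generic projections preserve orders of contact. These orders go back to Pham and Teissier \cite{PT}, are used in \cite{BGG,krasinski,NP}, and are, up to a shift, the contact auxiliary multiplicities of \cite{GSS2}, which is the work closest to that lemma. A sum of the same kind computes the improper intersection multiplicity of two space curves \cite{CKT}.

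We write $(x,y)$ for linear coordinates on $\C^n=\C\times\C^{n-1}$, $n\geq2$, and $t$ for the parameter. The order of a vector-valued holomorphic map of one variable is the least order of its components. Results of \cite{GSS,greuel,SS} are numbered as in the arXiv versions.

\section{Preliminaries}

\subsection{Families of curves}

\begin{definition}\label{deffamily}
Let $T\subset\C$ be a disc around $0$, and let $X$ be a reduced, pure two-dimensional analytic subspace of an open subset of $\C^n\times T$. We call the projection $p:X\to T$ a \emph{family of generically reduced curves with section} $\sigma:T\to X$ if $p$ is flat, $\sigma$ is a holomorphic section of $p$, and each fiber $X_t:=p^{-1}(t)$ is reduced and smooth outside $\sigma(t)$.
\end{definition}

This is the setting of \cite[Th.~4.5]{GSS}. The surface need not be Cohen--Macaulay, so a fiber may have an embedded point. After translating each fiber we assume that $\sigma(t)=(0,t)$, and we regard $(X_t,\sigma(t))$ as a germ $(X_t,0)\subset(\C^n,0)$.

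\subsection{The invariants}

For a linear map $\alpha$ with finite-dimensional kernel and cokernel, set
\[
\ind\alpha:=\dim_\C\coker\alpha-\dim_\C\ker\alpha .
\]
This number is additive under composition.

\begin{definition}[{\cite{BrG}}]
Let $(\Cu,0)\subset(\C^n,0)$ be a generically reduced curve with $r(\Cu,0)$ branches, and let $\overline{\Oo}$ be the normalization of its reduced local ring. Then
\[
\delta(\Cu,0):=\ind(\Oo_{\Cu,0}\to\overline{\Oo}),\qquad
\mu(\Cu,0):=2\delta(\Cu,0)-r(\Cu,0)+1 .
\]
\end{definition}

The kernel of $\Oo_{\Cu,0}\to\overline{\Oo}$ is the nilradical, so this agrees with \cite[Def.~2.3]{GSS}. For a reduced germ, $\delta=0$ means that the germ is smooth. A reduced germ also satisfies $\delta\geq r-1$, because a function on it takes a single value at the $r$ points of the normalization above $0$.

A parametrization of a branch is \emph{primitive} if it is injective. Since $\Cu$ is generically reduced, its multiplicity $m(\Cu,0)$ is the sum of the orders of primitive parametrizations of its branches.

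\begin{definition}[{\cite[Defs.~3.1 and 4.1]{GSS}}]
The cone $C_5(\Cu,0)$ consists of the limits of sequences $\lambda_k(a_k-b_k)$, where $\lambda_k\in\C$ and $a_k,b_k\in\Cu$ tend to $0$. A linear projection $\pi:\C^n\to\C^2$ is \emph{$C_5$-generic} if $\ker\pi\cap C_5(\Cu,0)=\{0\}$. For such a $\pi$, the \emph{$s$-invariant} of a curve with branches $\Cu^1,\dots,\Cu^r$ is
\[
s(\Cu,0):=\sum_{i<j}s_{ij},
\]
where $s_{ij}$ is the intersection multiplicity at $0$ of the reduced plane branches $\pi(\Cu^i)$ and $\pi(\Cu^j)$.
\end{definition}

A $C_5$-generic projection is injective on $\Cu$ near $0$, since otherwise a limit of unit secant vectors would lie in its kernel. The definition makes sense by two results of Brian\c{c}on, Galligo and Granger \cite[Th.~IV.1 and Prop.~IV.2]{BGG}, valid for any singular reduced curve germ:

\begin{itemize}
\item[(A)] The cone $C_5(\Cu,0)$ is a finite union of two-dimensional planes, and each of them contains a tangent line of $(\Cu,0)$.
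\item[(B)] The embedded topological type of $(\pi(\Cu),0)$, and hence $s(\Cu,0)$, is the same for all $C_5$-generic projections $\pi$.
\end{itemize}

\noindent The cone and the $s$-invariant depend only on the reduced curve.

\section{The existence of a common parametrization}\label{secparam}

Let $p:X\to T$ be as in Definition \ref{deffamily}. In this section we shrink $X$ and $T$ around the origin when needed. Let $\nu:Y\to X$ be the normalization, and set $Y_t:=(p\circ\nu)^{-1}(t)$. We keep the names $x,y,t$ for the pull-backs of the coordinates to $Y$.

Outside $\sigma(T)$ the map $p$ is flat with smooth fibers, so there $X$ is smooth, $p$ is a submersion and $\nu$ is an isomorphism. Thus $Y_t$ and $X_t$ have the same normalization. A normal surface is Cohen--Macaulay and has isolated singularities. Hence the generically reduced curve $Y_0$ is reduced and, by the Bertini--Sard theorem, $Y_t$ is smooth for small $t\neq0$. We write $\delta(Y_t)$ for the sum of the $\delta$-invariants of $Y_t$ at the points above $\sigma(t)$.

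\begin{lemma}\label{lemdelta}
For small $t\neq0$ we have $\delta(X_0,0)-\delta(X_t,0)=\delta(Y_0)$.
\end{lemma}

\begin{proof}
The coherent sheaf $\nu_*\Oo_Y/\Oo_X$ has its support in $\sigma(T)$, so its direct image $M$ under $p$ is coherent on $T$. Let $c\in T$. Multiplication by $t-c$ is injective on $\Oo_X$ and on $\nu_*\Oo_Y$. By the snake lemma, the natural map
\[
\alpha_c:\Oo_{X_c,0}\longrightarrow(\nu_*\Oo_{Y_c})_0
\]
therefore has the same kernel and cokernel as multiplication by $t-c$ on the stalk $M_c$. This stalk is the direct sum of a free $\C\{t-c\}$-module and a finite-dimensional one, so $\ind\alpha_c=\rank M$. Composing $\alpha_c$ with the normalization of $Y_c$ gives $\delta(X_c,0)=\rank M+\delta(Y_c)$. Finally, $\delta(Y_c)=0$ for small $c\neq0$.
\end{proof}

\begin{proposition}\label{propparam}
Suppose that $\mu(X_t,0)$ and $m(X_t,0)$ are constant, and choose the coordinates so that $\{x=0\}$ contains no tangent line of $(X_0,0)$. Then there are integers $m_1,\dots,m_k\geq1$ and holomorphic germs $g_1,\dots,g_k:(\C^2,0)\to\C^{n-1}$ such that, for every small $t$, the curve $(X_t,0)$ has exactly $k$ branches, with primitive parametrizations
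\[
u\longmapsto u^{m_i}\bigl(1,\,g_i(u,t)\bigr),\qquad i=1,\dots,k .
\]
\end{proposition}

\begin{proof}
Let $\nu^{-1}(0)=\{q_1,\dots,q_k\}$. The map $(x,t)$ has an isolated zero at each $q_i$. So we may assume that $Y$ is a disjoint union of neighborhoods $Y^i$ of the $q_i$, and that $(x,t):Y^i\to D\times T$ is a finite branched covering, where $D$ is a disc. Its degree $m_i\geq1$ is the local degree at $q_i$. By the choice of $x$, a point $(a,0)$ with $a\neq0$ small has $m(X_0,0)$ preimages in $Y$, all unramified. Hence $\sum m_i=m(X_0,0)$. Now let $t\neq0$ be small.

\medskip
\noindent$\bullet$ \textit{The multiplicity.} The smooth curve $Y_t$ is the normalization of $X_t$, and $x$ has $m_i$ zeros on $Y_t\cap Y^i$, counted with multiplicity. Thus
\[
m(X_t,0)=\sum_{q\in Y_t}\ord_q(x,y)\ \leq\ \sum_{q\in Y_t}\ord_q x=\sum_i m_i=m(X_0,0).
\]
The two ends are equal, so
\begin{equation}\label{eqord}
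\ord_q y\geq\ord_q x\qquad\text{for all }q\in Y_t .
\end{equation}
In particular, the zeros of $x$ on $Y_t$ are exactly the $r(X_t,0)$ points above $\sigma(t)$. Each $Y^i$ contains at least one of them, so $r(X_t,0)\geq k$.

\medskip
\noindent$\bullet$ \textit{The Milnor number.} The $k$ reduced germs $(Y_0,q_i)$ have $r(X_0,0)$ branches in all, so $\delta(Y_0)\geq r(X_0,0)-k$. By Lemma \ref{lemdelta},
\begin{align*}
0=\mu(X_0,0)-\mu(X_t,0)&=2\delta(Y_0)-r(X_0,0)+r(X_t,0)\\
&\geq\delta(Y_0)+\bigl(r(X_t,0)-k\bigr).
\end{align*}
Both terms of the last line are non-negative, so both vanish. That is, $Y_0$ is smooth, and $x$ vanishes at only one point of each $Y_t\cap Y^i$.

\medskip
Since $Y_0=\{t=0\}$ is smooth, $Y$ is smooth at $q_i$ and has local coordinates $(u,t)$ there. The $m_i$ zeros of $x(\cdot,t)$ coincide, so Weierstrass preparation gives $x=e(u,t)\,(u-b(t))^{m_i}$ with $e$ a unit. The function $b$ is holomorphic, because $-m_ib$ is a coefficient of the Weierstrass polynomial. Taking $e^{1/m_i}(u-b)$ as the new coordinate $u$, we get $x=u^{m_i}$. By \eqref{eqord}, the coefficients of $1,u,\dots,u^{m_i-1}$ in $y$ vanish for $t\neq0$, hence identically, and so $y=u^{m_i}g_i(u,t)$. This proves the statement, since $Y_t$ is now the normalization of $X_t$ for all small $t$, including $t=0$.
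\end{proof}

\section{The number of tangents}\label{sectangents}

\subsection{The $s$-invariant as a sum of orders}

The next lemma concerns a single curve. It removes the projection from the definition of $s$.

\begin{lemma}\label{lems}
Let the branches of $(\Cu,0)$ have primitive parametrizations $\gamma_i(u)=u^{m_i}(1,g_i(u))$, for $i=1,\dots,r$, with $r\geq2$. For $i<j$ and $\zeta^{m_j}=1$, set
\[
h_{ij\zeta}(u):=g_i(u^{m_j})-g_j(\zeta u^{m_i}).
\]
Then these maps have finite order, and
\begin{equation}\label{eqs}
s(\Cu,0)=\sum_{i<j}\Bigl(m_im_j+\frac1{m_j}\sum_{\zeta^{m_j}=1}\ord h_{ij\zeta}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
No tangent line of $\Cu$ lies in $\{x=0\}$. By (A), the set $C_5(\Cu,0)\cap\{x=0\}$ is therefore a finite union of lines. Take a linear form $\ell(y)$ which vanishes on none of them. Then $\pi(x,y)=(x,\ell(y))$ is $C_5$-generic, and by (B) we may use it to compute $s$.

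The secant vector
\[
\gamma_i(u^{m_j})-\gamma_j(\zeta u^{m_i})=u^{m_im_j}\bigl(0,h_{ij\zeta}(u)\bigr)
\]
is not identically zero, since the two branches are distinct. Let $w$ be the first non-zero Taylor coefficient of $h_{ij\zeta}$. Then $(0,w)$ is a limit of multiples of these secant vectors, so it belongs to $C_5(\Cu,0)$. Hence $\ell(w)\neq0$, which means that $\ord(\ell\circ h_{ij\zeta})=\ord h_{ij\zeta}$.

As $\pi$ is injective on $\Cu$, the maps $\pi\circ\gamma_i$ and $\pi\circ\gamma_j$ are primitive parametrizations. So the reduced equation of $\pi(\Cu^j)$ is
\[
f_j(x,z)=\prod_{\zeta^{m_j}=1}\Bigl(z-x\,\ell\bigl(g_j(\zeta x^{1/m_j})\bigr)\Bigr),
\]
and $s_{ij}=\ord(f_j\circ\pi\circ\gamma_i)$. Substitution gives
\[
(f_j\circ\pi\circ\gamma_i)(u^{m_j})=\prod_{\zeta^{m_j}=1}u^{m_im_j}\,\ell\bigl(h_{ij\zeta}(u)\bigr).
\]
Taking orders and dividing by $m_j$, we find that $s_{ij}$ is the $(i,j)$ term of \eqref{eqs}.
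\end{proof}

\begin{theorem}[{Giles Flores, Silva, Snoussi \cite[Th.~4.5]{GSS}}]\label{main}
Let $p:X\to T$ be a family of generically reduced curves with section $\sigma$, as in Definition \ref{deffamily}. Assume that $\mu(X_t,\sigma(t))$, $m(X_t,\sigma(t))$ and $s(X_t,\sigma(t))$ do not depend on $t\in T$. Then all the germs $(X_t,\sigma(t))$ have the same number of tangents, and so their tangent cones are homeomorphic.
\end{theorem}

\begin{proof}
The disc $T$ is connected and any of its points may be taken as the origin, so it suffices to treat small $t$. Take the parametrizations of Proposition \ref{propparam}. If $k=1$, every fiber has one tangent. Otherwise, consider the finitely many holomorphic maps
\[
h_{ij\zeta}(u,t):=g_i(u^{m_j},t)-g_j(\zeta u^{m_i},t),\qquad i<j,\quad\zeta^{m_j}=1 .
\]
A Taylor coefficient in $u$ which is non-zero at $t=0$ stays non-zero for small $t$, so
\begin{equation}\label{eqsemi}
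\ord h_{ij\zeta}(\cdot,t)\leq\ord h_{ij\zeta}(\cdot,0).
\end{equation}
Apply \eqref{eqs} to $X_0$ and to $X_t$. Since $s(X_t,0)=s(X_0,0)$, all the inequalities \eqref{eqsemi} are equalities.

The tangent line of the $i$-th branch of $X_t$ is spanned by $(1,g_i(0,t))$. Hence the $i$-th and $j$-th branches are tangent if and only if $\ord h_{ij1}(\cdot,t)>0$, and we have just seen that this order does not depend on $t$. So the number of tangents is constant. Two unions of the same number of distinct lines through $0$ are homeomorphic.
\end{proof}

\begin{remark}
Whitney equisingularity is equivalent to the constancy of $\mu$ and $m$ \cite[Th.~4.7]{SS}, and $\mu$ is constant in a topologically trivial family \cite[Th.~9.3]{greuel}. These facts translate Theorem \ref{main} into the two forms stated in \cite[Cor.~4.6]{GSS}. They play no role in its proof.
\end{remark}

The same argument says what happens when $s$ is not constant. Write $\tau(X_t,0)$ for the number of tangents of $(X_t,0)$.

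\begin{corollary}\label{corbound}
If $\mu(X_t,0)$ and $m(X_t,0)$ are constant, then for small $t$
\[
0\leq\tau(X_t,0)-\tau(X_0,0)\leq s(X_0,0)-s(X_t,0).
\]
\end{corollary}

\begin{proof}
Group the indices $1,\dots,k$ into classes according to the tangent of the branch. By \eqref{eqsemi}, the partition at $t$ refines the partition at $0$, and no $s_{ij}$ increases from $0$ to $t$. A class which splits into $d$ classes contains at least $d-1$ pairs that cease to be tangent. For each such pair, the integer $s_{ij}$, which is the $(i,j)$ term of \eqref{eqs}, decreases strictly.
\end{proof}

\subsection{Examples}

In both examples, $X\subset\C^3\times\C$ is the union of two parametrized surfaces which meet only along the $t$-axis. The curve $Y_0$ is smooth and every fiber has two branches, so $\mu$ is constant by Lemma \ref{lemdelta}. The parametrizations show that $m$ is constant.

\begin{example}\textit{Computing $s$ without projecting.}
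The family of \cite[Ex.~4.13]{GSS} has branches $(u^3,u^4,u^5)$ and $(u^3,u^4+tu^3,u^7)$. Here $m_1=m_2=3$, $g_1=(u,u^2)$ and $g_2=(u+t,u^4)$, so
\[
h_{12\zeta}(u,t)=\bigl((1-\zeta)u^3-t,\ u^6-\zeta u^{12}\bigr),\qquad\zeta^3=1 .
\]
For $t=0$ the three orders are $6,3,3$, so $s=9+12/3=13$ and there is one tangent. For $t\neq0$ they are all zero, so $s=9$ and there are two tangents. These are the values obtained in \cite{GSS}.
\end{example}

\begin{example}\textit{The upper bound of Corollary \ref{corbound} is attained.}
For the branches $(u,tu,u^2)$ and $(u,0,0)$, the only map to consider is $h_{121}(u,t)=(t,u)$. When $t$ leaves $0$, the $s$-invariant drops from $2$ to $1$ and the number of tangents rises from $1$ to $2$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BGG} J. Brian\c{c}on, A. Galligo, M. Granger, \textit{D\'eformations \'equisinguli\`eres des germes de courbes gauches r\'eduites}, M\'em. Soc. Math. France (N.S.) \textbf{1} (1980/81), 1--69.

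\bibitem{BrG} C. Br\"ucker, G.-M. Greuel, \textit{Deformationen isolierter Kurvensingularit\"aten mit eingebetteten Komponenten}, Manuscripta Math. \textbf{70} (1990), 93--114.

\bibitem{BuG} R.-O. Buchweitz, G.-M. Greuel, \textit{The Milnor number and deformations of complex curve singularities}, Invent. Math. \textbf{58} (1980), 241--281.

\bibitem{CKT} J. Ch\k{a}dzy\'nski, T. Krasi\'nski, P. Tworzewski, \textit{On the intersection multiplicity of analytic curves in $\C^m$}, Bull. Polish Acad. Sci. Math. \textbf{45} (1997), 163--169.

\bibitem{bobadilla} J. Fern\'andez de Bobadilla, \textit{Answers to some equisingularity questions}, Invent. Math. \textbf{161} (2005), 657--675.

\bibitem{GSS} A. Giles Flores, O.N. Silva, J. Snoussi, \textit{On tangency in equisingular families of curves and surfaces}, arXiv:1905.05153.

\bibitem{GSS2} A. Giles Flores, O.N. Silva, J. Snoussi, \textit{On the fifth Whitney cone of a complex analytic curve}, arXiv:2106.14106.

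\bibitem{greuel} G.-M. Greuel, \textit{Equisingular and equinormalizable deformations of isolated non-normal singularities}, arXiv:1702.05505.

\bibitem{krasinski} T. Krasi\'nski, \textit{The join of algebraic curves}, Illinois J. Math. \textbf{46} (2002), 723--738.

\bibitem{NP} W.D. Neumann, A. Pichon, \textit{Lipschitz geometry of complex curves}, J. Singul. \textbf{10} (2014), 225--234.

\bibitem{PT} F. Pham, B. Teissier, \textit{Fractions lipschitziennes d'une alg\`ebre analytique complexe et saturation de Zariski}, Centre de Math\'ematiques de l'\'Ecole Polytechnique, 1969.

\bibitem{sampaio} J.E. Sampaio, \textit{Bi-Lipschitz homeomorphic subanalytic sets have bi-Lipschitz homeomorphic tangent cones}, Selecta Math. (N.S.) \textbf{22} (2016), 553--559.

\bibitem{SS} O.N. Silva, J. Snoussi, \textit{Whitney equisingularity in families of generically reduced curves}, arXiv:1809.03630.

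\bibitem{teissier} B. Teissier, \textit{The hunting of invariants in the geometry of discriminants}, in: Real and Complex Singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 565--678.

\bibitem{zariski} O. Zariski, \textit{Some open questions in the theory of singularities}, Bull. Amer. Math. Soc. \textbf{77} (1971), 481--491.

\end{thebibliography}

\end{document}
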